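\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{R}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\En}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Sharp $\varepsilon$-regularity for 4-d Ricci shrinkers]{Sharp Local $\varepsilon$-Regularity for $4$-Dimensional Shrinking Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci soliton, $\varepsilon$-regularity, collapsing, energy gap}

\begin{document}

\begin{abstract}
We prove an $\varepsilon$-regularity theorem for four dimensional gradient shrinking Ricci solitons with the best possible energy threshold, and with a constant that depends neither on the entropy nor on the position of the ball. If a ball of radius $r\le 1$ satisfies $\int|\Rm|^2\le E<24\pi^2$, then
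$|\Rm|\le C_E\bigl(r^{-2}+\Sc+\sqrt{\Sc|\nabla f|/r}\,\bigr)$
pointwise on the half ball, where $\Sc$ is the scalar curvature. The estimate fails for $E=24\pi^2$. It is local, and as a local estimate it needs each of its three terms. As an application, we bound the number of points of curvature concentration by the energy divided by $24\pi^2$. The appendix contains the examples that show sharpness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns local curvature estimates for solutions $(M^4,g,f)$ of
\begin{equation}\label{eq:shrinker}
\Rc+\nabla^2f=\tfrac12 g,\qquad \Sc+|\nabla f|^2=f,
\end{equation}
which we call \emph{4-d Ricci shrinkers}. The second equation only fixes the additive constant in $f$. If $M$ is complete and not flat, then $\Sc>0$ \cite{Chen09}. Moreover, $f$ is then proper, it has a minimum point $p_0$, and $f\le\frac14(d(p_0,\cdot)+2\sqrt2)^2$, see \cite{CZ10,HM11}. The \emph{energy} of a set $U\subset M$ is
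\[
\En(U):=\int_U|\Rm|^2\,dV,\qquad |\Rm|^2=R_{ijkl}R^{ijkl}.
\]
With this norm, a closed Einstein four-manifold has energy $32\pi^2\chi$.

To understand how shrinkers degenerate, one needs to know when a bound on the energy of a ball bounds the curvature inside it. Haslhofer-M\"uller \cite{HM11} and Wang-Wang \cite{WW23} have such results with constants depending on Perelman's entropy. The entropy, however, is not controlled by the energy: Ozuch \cite{Ozu26a} recently found closed Einstein four-manifolds with $\Rc=3g$, fixed energy, and volume tending to zero.

For Einstein four-manifolds, Cheeger-Tian \cite{CT06} proved $\varepsilon$-regularity with no lower volume bound, and they conjectured an extension to solitons. Huang \cite[Theorem 1.1]{Hua20} established it for complete non-compact shrinkers. In his theorem the ball lies in a fixed $B(p_0,D)$, and the energy threshold, the allowed radii and the curvature bound all depend on $D$. By a different method, Ge-Jiang \cite[Theorem 1.2]{GJ17} obtained universal constants $\varepsilon$ and $C$ such that, for $r\le1$,
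\begin{equation}\label{eq:GJ}
\En(B(p,r))\le\varepsilon\quad\Longrightarrow\quad
\sup_{B(p,r/2)}|\Rm|\le C\,\frac{1+d(p,p_0)^2}{r^2}.
\end{equation}
As far as we know, this is the strongest entropy-free estimate to date. It leaves open how large $\varepsilon$ can be, and what the factor involving the distance should really be. Our first theorem addresses both points.

\begin{theorem}[Sharp $\varepsilon$-regularity]\label{thm:main}
For every $E<24\pi^2$ there is a constant $C_E$ with the following property. Let $(M,g,f)$ be a complete 4-d Ricci shrinker, let $p\in M$ and $0<r\le1$. If
\[
\int_{B(p,r)}|\Rm|^2\,dV\le E,
\]
then at every point of $B(p,r/2)$,
\begin{equation}\label{eq:main}
|\Rm|\le C_E\left(\frac1{r^2}+\Sc+\sqrt{\frac{\Sc\,|\nabla f|}{r}}\right).
\end{equation}
The same holds on an incomplete shrinker with $\Sc>0$, provided that $B(p,r)$ has compact closure.
\end{theorem}

By \eqref{eq:shrinker}, the right-hand side of \eqref{eq:main} is at most $C_E(r^{-2}+f)$, and $|\nabla\sqrt f|\le\frac12$. Hence, after enlarging $C_E$,
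\begin{equation}\label{eq:additive}
\sup_{B(p,r/2)}|\Rm|\le C_E\bigl(r^{-2}+f(p)\bigr),
\end{equation}
and the product in \eqref{eq:GJ} becomes the sum $r^{-2}+d(p,p_0)^2$. At points where $\Sc$ is bounded, and for $r=1$, the bound \eqref{eq:main} grows like the square root of the distance, not like its square. In the normalization of \cite{CT06,Hua20}, where closed Einstein manifolds have energy $8\pi^2\chi$, the threshold reads $6\pi^2$.

The last term of \eqref{eq:main} decreases as the points of energy concentration move away. Only the points where $|\nabla f|^2$ fails to dominate the scalar curvature matter for this.

\begin{theorem}\label{thm:far}
There is a universal $\delta>0$ with the following property. Let $E<24\pi^2$, let $(M,g,f)$ be a complete 4-d Ricci shrinker, and let $0<r\le 1$ and $\rho\ge r$. Suppose that $\En(B(x,r))\le E$ for every $x\in B(p,\rho)$ at which $\delta|\nabla f|^2\le\Sc+r^{-2}$. Then at $p$,
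\[
|\Rm|\le C_E\left(\frac1{r^2}+\Sc+\sqrt{\frac{\Sc\,|\nabla f|}{\rho}}\right).
\]
In particular, $|\Rm|(p)\le C_E\bigl(r^{-2}+\Sc(p)\bigr)$ if $\rho\ge r^2|\nabla f|(p)$.
\end{theorem}

The Cheeger-Tian theorem assumes a bound on the Einstein constant, that is, on the scalar curvature. Under the analogous assumption we recover its conclusion, with no dependence on the distance in the constant.

\begin{corollary}\label{cor:CT}
Let $E<24\pi^2$ and $0<r\le1$. On a complete 4-d Ricci shrinker, suppose that $\En(B(p,r))\le E$ and that $\Sc\le r^{-2}$ on $B\bigl(p,r+r^2|\nabla f|(p)\bigr)$. Then
\[
\sup_{B(p,r/2)}|\Rm|\le C_E\,r^{-2}.
\]
\end{corollary}

Theorem \ref{thm:far} has content even when its energy hypothesis is vacuous. Take $r=1$ and $\rho=|\nabla f|(p)$ on a complete non-compact shrinker with $\limsup_{x\to\infty}\Sc/f<\delta/2$. Then $|\Rm|\le C(1+\Sc)$ outside a compact set, with $C$ universal. Munteanu-Wang \cite{MW15} proved $|\Rm|\le C\Sc$ when $\Sc$ is bounded, with $C$ depending on the shrinker. Cao-Ribeiro-Zhou \cite{CRZ21} bounded $|\Rm|$ by a polynomial in $f$ when $\Sc\le A+\varepsilon f$ with $\varepsilon<1$.

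As a local statement, Theorem \ref{thm:main} allows neither a larger threshold nor the removal of a term.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item There are closed K\"ahler-Einstein 4-d Ricci shrinkers $M_i$, points $p_i$ and radii $r_i\to0$ with $\En(B(p_i,r_i))<24\pi^2$ and $r_i^2|\Rm|(p_i)\to\infty$. For any $E>0$, another choice of $r_i\to 0$ gives $\En(B(p_i,r_i))\le E$ and $|\Rm|(p_i)\ge c_Er_i^{-2}$ with $c_E>0$.
\item There are compact orbifold 4-d Ricci shrinkers $M_i$ with $\Sc>0$, three isolated singular points and $\En(M_i)\to0$, and there are points $p_i$ whose distance to the singular set tends to infinity, such that $\nabla f(p_i)=0$ and $\Sc(p_i)=f(p_i)\to\infty$.
\item There are incomplete 4-d Ricci shrinkers $M_i$ with $1\le\Sc\le C$ and $\En(M_i)\to0$, and there are balls $B(p_i,1)$ with compact closure, such that $|\nabla f|(p_i)\to\infty$ and $|\Rm|(p_i)\ge c\,|\nabla f|^{1/2}(p_i)$.
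\end{enumerate}
\end{theorem}

The examples in (2) and (3) are not complete smooth manifolds. We do not know whether the last two terms of \eqref{eq:main} are needed on complete smooth shrinkers; see Section \ref{sec:discussion}.

We now describe the proof of Theorems \ref{thm:main} and \ref{thm:far}.

\subsubsection*{\textbf{The energy gap}}
At the scale $f^{-1/2}$ the drift $\nabla f$ is bounded, so curvature concentrating below this scale is asymptotically Ricci-flat. If the blow-up collapses, its energy tends to zero on balls of fixed size. We exclude this, as Ge-Jiang do, by the Cheeger-Tian theory for bounded Ricci curvature. If the blow-up does not collapse, its limit is a complete non-flat Ricci-flat manifold, and a Gauss-Bonnet argument shows that this costs at least $24\pi^2$. This gives \eqref{eq:additive}.

\subsubsection*{\textbf{The key inequality}}
Above the scale $f^{-1/2}$, elliptic estimates degenerate and we use the maximum principle. Munteanu-Wang \cite{MW15} observed that in dimension four $\Rm$ is controlled by $\Rc$ and $\nabla\Rc/|\nabla f|$. From this they derived a differential inequality for $|\Rc|^2\Sc^{-a}$ with $0<a<1$, when $\Sc$ is bounded. We need the endpoint $a=1$, where their favorable gradient term degenerates. The contracted Bianchi identity supplies the missing control. As a result, for large $K$ the function $w=|\Rc|^2/\Sc-K\Sc$ satisfies
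\[
\Delta_fw\ge w^2\qquad\text{wherever } w>0\text{ and }\Sc\le\delta|\nabla f|^2 .
\]

\subsubsection*{\textbf{Joining the two regimes}}
Where $\Sc>\delta|\nabla f|^2$, the scalar curvature is comparable to $f$. If $f\ge r^{-2}$ there, then \eqref{eq:additive} forces $w\le0$ once $K$ is large. Thus $\Delta_fw\ge w^2$ on the whole set $\{w>0\}$. A quadratic inequality of this kind can be localized without knowing the size of $w$, as in Chen's work \cite{Chen09}, and this produces the square root in \eqref{eq:main}.

\medskip

The theorem also applies to arbitrary energy bounds. The following refines \cite[Proposition 5.1]{Hua20} and the corresponding result in \cite{GJ17}.

\begin{theorem}\label{thm:points}
For every $\Lambda>0$ there is $C_\Lambda$ with the following property. Let $X$ be a compact subset of a complete 4-d Ricci shrinker, let $0<r\le1$, and suppose $\En(B(X,r))\le\Lambda$. Then there is a set $\mathcal S\subset X$ of at most $\Lambda/(24\pi^2)$ points such that on $X\setminus\mathcal S$,
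\[
|\Rm|\le C_\Lambda\left(\frac1{s^2}+\Sc+\sqrt{\frac{\Sc\,|\nabla f|}{s}}\right),\qquad s:=\min\{r,d(\cdot,\mathcal S)\}.
\]
\end{theorem}

Section \ref{sec:prelim} collects the tools. Section \ref{sec:gap} treats the energy gap, and Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:far} and Corollary \ref{cor:CT}. Theorem \ref{thm:points} is proved in Section \ref{sec:points}. Section \ref{sec:discussion} lists what remains open, and Appendix \ref{app} proves Theorem \ref{thm:sharp}.

\subsubsection*{\textbf{Notations}}
\begin{enumerate}
\item $B(X,r)$ is the open $r$-neighborhood of a point or set $X$, and $d(\cdot,\emptyset)=\infty$.
\item $\Delta_f:=\Delta-\nabla_{\nabla f}$. All integrals use the unweighted volume.
\item Constants $c,C,C_E$ may change from line to line. The constants $c_0,c_1,\delta$ are universal and fixed.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

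Since we will rescale, we work with a slightly larger class. From now on, a \emph{soliton} is a connected, possibly incomplete $(M^4,g,f)$ with
\[
\Rc+\nabla^2f=\lambda g,\qquad\lambda\ge0\text{ constant},\qquad\Sc>0 .
\]

\subsection{Basic properties of 4-d solitons}

\subsubsection{\textbf{Equations of the potential}}
Put $Q:=\Sc+|\nabla f|^2$, so that $Q=f$ for \eqref{eq:shrinker}. The standard identities (see \cite[Section 1]{MW15}) give
\begin{equation}\label{eq:potential}
\Sc+\Delta f=4\lambda,\quad \nabla\Sc=2\Rc(\nabla f),\quad \nabla Q=2\lambda\nabla f,\quad\Delta_f\nabla f=-\lambda\nabla f .
\end{equation}
As $|\nabla f|^2\le Q$, we have
\begin{equation}\label{eq:Lip}
|\nabla\sqrt Q|\le\lambda .
\end{equation}
Under $g\mapsto t^{-2}g$ the energy is unchanged, while $|\Rm|$, $\lambda$ and $Q$ are multiplied by $t^2$.

\subsubsection{\textbf{Equations of the curvature}}
We also have
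\begin{gather}
\Delta_f\Sc=2\lambda\Sc-2|\Rc|^2,\qquad \Delta_fR_{ij}=2\lambda R_{ij}-2R_{ikjl}R_{kl},\label{eq:curv}\\
\nabla_iR_{jk}-\nabla_jR_{ik}=\pm R_{ijkl}\nabla_lf,\label{eq:codazzi}
\end{gather}
where the sign depends on conventions and plays no role.

\begin{lemma}[Munteanu-Wang \cite{MW15}]\label{lem:MW}
Wherever $\nabla f\ne0$,
\[
|\Rm|\le c_0\left(|\Rc|+\frac{|\nabla\Rc|}{|\nabla f|}\right).
\]
\end{lemma}

\begin{proof}
Let $\nu\in\mathbb R^4$ be a unit vector and $A$ an algebraic curvature tensor. If $A(\cdot,\cdot,\cdot,\nu)=0$, then $A$ is a curvature tensor on the three dimensional space $\nu^\perp$, so it is determined by its Ricci tensor. The linear map $A\mapsto(\Rc(A),A(\cdot,\cdot,\cdot,\nu))$ is therefore injective. Take $\nu=\nabla f/|\nabla f|$ and use \eqref{eq:codazzi}.
\end{proof}

\subsection{Local estimates}

\subsubsection{\textbf{Laplacian comparison}}
Suppose that $B(p,t)$ has compact closure and that $|\nabla f|\le a$ on it. Since $\Rc+\nabla^2f\ge0$, the comparison theorem of Wei-Wylie \cite[Theorem 1.1]{WW09} gives, in the barrier sense on $B(p,t)\setminus\{p\}$,
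\begin{equation}\label{eq:comparison}
\Delta_f\,d(p,\cdot)\le\frac3{d(p,\cdot)}+a .
\end{equation}

\subsubsection{\textbf{Point selection}}
Suppose that $B(p,t)$ has compact closure and is not flat. Let $x$ maximize $(t-d(p,\cdot))^2|\Rm|$ on this closure, and put $d_x:=t-d(p,x)$. Then
\begin{equation}\label{eq:pick}
|\Rm|\le4|\Rm|(x)\quad\text{on }B(x,d_x/2).
\end{equation}

\subsubsection{\textbf{Elliptic regularity}}
The next lemma needs no lower volume bound; compare \cite[Lemma 3.1]{Hua20}.

\begin{lemma}\label{lem:elliptic}
Let $B(x,1)$ be a ball with compact closure in a soliton, on which $|\Rm|+|\nabla f|+\lambda\le\Lambda$. The following hold with constants depending only on $\Lambda$ (and on $k$ in (1)).
\begin{enumerate}
\item $|\nabla^k\Rm|(x)\le C_k$ for all $k$.
\item $|\Rc|(x)\le2\lambda+C\sup_{B(x,1)}|\nabla f|$, and $|\nabla\Rc|(x)\le C\sup_{B(x,1)}|\Rc|$.
\item If also $|\Rc|^2\le\Lambda\Sc$ on $B(x,1)$, then $\Sc\le C\Sc(x)$ on $B(x,\theta)$ for some $\theta=\theta(\Lambda)\in(0,1)$.
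\end{enumerate}
\end{lemma}

\begin{proof}
Pull $g$ and $f$ back by $\exp_x$. On a ball of definite radius in $T_xM$ this gives a soliton with bounded curvature and with a definite injectivity radius at the origin. By \cite{JK82}, it has harmonic coordinates of definite size in which $g$ is bounded in $C^{1,\alpha}$. The Hessian $\nabla^2f=\lambda g-\Rc$ is bounded as well. In these coordinates
\[
\Rc=\lambda g-\nabla^2f,\qquad\Delta f=4\lambda-Q+|\nabla f|^2
\]
is an elliptic system for $(g,f)$, in which $Q-2\lambda f$ is constant and $Q$ is bounded. Applying Schauder estimates alternately to $f$ and $g$ bounds all derivatives of $g$ and of $f-f(x)$ on a smaller ball. This proves (1).

Part (2) follows from interior gradient estimates for the linear equations satisfied by $\nabla f$ and $\Rc$ in \eqref{eq:potential} and \eqref{eq:curv}. Part (3) is the Harnack inequality for the positive solution $\Sc$ of $\Delta_f\Sc=(2\lambda-2|\Rc|^2/\Sc)\Sc$, whose coefficients are bounded.
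\end{proof}

\subsection{Results from the Cheeger-Tian theory}
We use the following three results.

\begin{theorem}[{\cite[Theorem 0.8]{CT06}}]\label{thm:CT}
There are universal $\varepsilon_0,C>0$ such that, on a complete Ricci-flat four-manifold, $\En(B(x,t))\le\varepsilon_0$ implies $|\Rm|\le Ct^{-2}$ on $B(x,t/2)$.
\end{theorem}

\begin{theorem}[{Cheeger-Tian and Li, as stated in \cite[Theorem 3.4]{GJ17}}]\label{thm:CTL}
For each $\eta>0$ there are $\varepsilon(\eta)>0$ and $a(\eta)\in(0,1]$ with the following property. If a ball $B(x,1)$ in a complete four-manifold satisfies $|\Rc|\le3$ and $\En(B(x,1))\le\varepsilon(\eta)$, then for some $s\in[a(\eta),1]$,
\[
\frac{s^4\,\En(B(x,s))}{\vol B(x,s)}\le\eta .
\]
\end{theorem}

Here it suffices that $B(x,1)$ have compact closure, since the metric can be made complete by enlarging it conformally away from this closure.

\begin{theorem}[{Chopping; \cite{CG91} and \cite[Section 3]{CT06}}]\label{thm:chop}
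Let $N$ be a complete non-compact Ricci-flat four-manifold with $|\Rm|\le\Lambda t^{-2}$ on $B(o,3t)\setminus B(o,t/2)$. Then there is a compact domain $Z$ with smooth boundary such that $B(o,t)\subset Z\subset B(o,2t)$ and
\[
|II_{\partial Z}|\le C(\Lambda)\,t^{-1},\qquad\operatorname{Area}(\partial Z)\le C(\Lambda)\,t^{-1}\vol B(o,2t).
\]
\end{theorem}

\section{The energy gap and regularity at the scale of the potential}\label{sec:gap}

\subsection{The least energy of a Ricci-flat four-manifold}
The ingredients of the next proposition are classical. In particular, the integrality of the energy under slow volume growth is known; see \cite{LS00,CT06} and \cite[Theorem A]{Ozu26b}. We include the argument because we need the exact constant.

\begin{proposition}\label{prop:gap}
A complete connected non-flat Ricci-flat four-manifold $N$ has $\En(N)\ge24\pi^2$.
\end{proposition}

\begin{proof}
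We may assume $0<\En(N)<\infty$. If $N$ is closed, then $\En(N)=32\pi^2\chi(N)\ge32\pi^2$. Otherwise fix $o\in N$. By Theorem \ref{thm:CT}, $|\Rm|\le Cd(o,\cdot)^{-2}$ outside a compact set. By Bishop-Gromov, $v:=\lim_{t\to\infty}t^{-4}\vol B(o,t)$ exists.

\emph{Case $v=0$.} Apply the Gauss-Bonnet-Chern formula to the domains $Z=Z_t$ of Theorem \ref{thm:chop}:
\[
|\En(Z_t)-32\pi^2\chi(Z_t)|\le C\int_{\partial Z_t}\bigl(|\Rm||II|+|II|^3\bigr)\le Ct^{-4}\vol B(o,2t)\longrightarrow0 .
\]
So $\En(N)/32\pi^2$ is a positive integer.

\emph{Case $v>0$.} A complete Ricci-flat four-manifold with at least two ends splits off a line, hence is flat. Thus $N$ has one end. By Bando-Kasue-Nakajima \cite{BKN89}, finite energy and Euclidean volume growth imply that this end is asymptotically locally Euclidean. It is modeled on $\mathbb R^4/\Gamma$ for a finite group $\Gamma\subset SO(4)$ acting freely on $S^3$. So $N$ is the interior of a compact manifold $W$ with boundary $Y=S^3/\Gamma$, and Gauss-Bonnet-Chern gives
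\[
\En(N)=32\pi^2\bigl(\chi(W)-|\Gamma|^{-1}\bigr).
\]

The map $\pi_1(Y)\to\pi_1(W)$ is onto. Otherwise, in the covering of $N$ associated with its image, the end of $N$ lifts isometrically and its preimage has a further component. That covering would have two ends, and so would be flat.

Hence $\pi_1(W)$ is finite, and $W$ is orientable because $Y$ is. Since $Y$ is connected, $b_3(W)=\dim H^1(W,Y;\mathbb Q)\le b_1(W)=0$. Therefore $\chi(W)=1+b_2(W)$. If $b_2(W)\ge1$, then $\En(N)\ge32\pi^2$.

Suppose $b_2(W)=0$. All groups in the exact sequence of integral homology
\[
0\to H_2(W)\to H_2(W,Y)\to H_1(Y)\to H_1(W)\to H_1(W,Y)\to0
\]
are then finite. By duality and universal coefficients, $|H_2(W,Y)|=|H_1(W)|$ and $|H_1(W,Y)|=|H_2(W)|$. So the integer $|H_1(Y)|=(|H_1(W)|/|H_2(W)|)^2$ is a perfect square, which rules out $|\Gamma|=2$ and $|\Gamma|=3$. Also $|\Gamma|\neq1$, because $\En(N)>0$. Thus $\En(N)\ge32\pi^2(1-\frac14)=24\pi^2$.
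\end{proof}

Equality holds for the free $\mathbb Z_2$-quotient of the Eguchi-Hanson metric, which has $\chi=1$ and $|\Gamma|=4$; see \cite{Suv12}.

\subsection{Regularity at the scale $Q^{-1/2}$}
For complete shrinkers and sufficiently small $E$, the following can be extracted from the proof in \cite{GJ17}. What is new here is the range of $E$.

\begin{proposition}\label{prop:Q}
Let $E<24\pi^2$. If a ball $B(p,r)$ in a soliton has compact closure and $\En(B(p,r))\le E$, then
\[
|\Rm|(p)\le C_E\bigl(r^{-2}+\lambda+Q(p)\bigr).
\]
\end{proposition}

\begin{proof}
Decrease the radius to $(r^{-2}+\lambda+Q(p))^{-1/2}$ and rescale so that it equals $1$. Then $\lambda\le1$ and $Q(p)\le1$, so $|\nabla f|\le\sqrt Q\le2$ on $B(p,1)$ by \eqref{eq:Lip}. We must bound $|\Rm|(p)$.

Suppose $|\Rm|(p_i)\to\infty$ along a sequence of such balls. Choose $x_i$ as in \eqref{eq:pick} with $t=\frac12$. Then $K_i:=|\Rm|(x_i)\to\infty$ and $A_i:=\frac12d_{x_i}\sqrt{K_i}\to\infty$. Multiply the metric by $K_i$. On $B(x_i,A_i)$ we now have
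\[
|\Rm|\le4,\qquad|\Rm|(x_i)=1,\qquad\lambda_i+\sup|\nabla f_i|\to0,
\]
and the energy of this ball is at most $E$. By Lemma \ref{lem:elliptic}, on $B(x_i,A_i-1)$ all derivatives of the curvature are uniformly bounded, and $\Rc\to0$ uniformly. After passing to a subsequence, there are two cases.

\emph{Case 1: $\vol B(x_i,1)\ge v>0$.} The injectivity radius at $x_i$ is bounded below by \cite{CGT82}. So a subsequence converges smoothly to a complete pointed Ricci-flat manifold. This limit is not flat and has energy at most $E$, contradicting Proposition \ref{prop:gap}.

\emph{Case 2: $\vol B(x_i,1)\to0$.} The bound on $\nabla\Rm$ gives $\sigma\in(0,1)$, independent of $i$, such that $|\Rm|\ge\frac12$ on $B(x_i,\sigma)$. Put $\eta:=\sigma^4/16$ and $A:=1/a(\eta)$. Since $\Rc\to0$, Bishop-Gromov gives, for large $i$,
\begin{equation}\label{eq:BG}
\vol B(x_i,s)\le2(s/\sigma)^4\vol B(x_i,\sigma)\qquad\text{for }\sigma\le s\le A .
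\end{equation}
In particular $\En(B(x_i,A))\le16\vol B(x_i,A)\to0$. For large $i$, Theorem \ref{thm:CTL} applies to $B(x_i,A)$ rescaled to unit size. It gives $s_i\in[1,A]$ with
\[
\eta\ge\frac{s_i^4\,\En(B(x_i,s_i))}{\vol B(x_i,s_i)}\ge\frac{s_i^4\vol B(x_i,\sigma)}{4\vol B(x_i,s_i)}\ge\frac{\sigma^4}{8},
\]
where the last step is \eqref{eq:BG}. This contradicts the choice of $\eta$.
\end{proof}

\section{Proof of the $\varepsilon$-regularity theorem}\label{sec:proof}

\subsection{The key inequality}

\begin{proposition}\label{prop:key}
There are universal constants $c_1>0$ and $\delta\in(0,\frac1{100}]$ such that, on any soliton, the function $u:=|\Rc|^2/\Sc$ satisfies
\begin{equation}\label{eq:u}
\Delta_fu\ge2\lambda u+u^2-c_1\Sc u\qquad\text{wherever }\Sc\le\delta|\nabla f|^2 .
\end{equation}
Consequently, for any constant $K\ge c_1/2$, the function $w:=u-K\Sc$ satisfies
\begin{equation}\label{eq:w}
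\Delta_fw\ge w^2\qquad\text{wherever }\Sc\le\delta|\nabla f|^2\text{ and }w>0 .
\end{equation}
\end{proposition}

\begin{proof}
Define $Z_{kij}:=\nabla_kR_{ij}-\Sc^{-1}R_{ij}\nabla_k\Sc$. By \eqref{eq:curv},
\begin{align*}
\Delta_f|\Rc|^2&=2|\nabla\Rc|^2+4\lambda|\Rc|^2-4R_{ikjl}R_{ij}R_{kl},\\
\Delta_f\Sc^{-1}&=-2\lambda\Sc^{-1}+2|\Rc|^2\Sc^{-2}+2|\nabla\Sc|^2\Sc^{-3}.
\end{align*}
In the product rule for $\Delta_fu$, the gradient terms add up to $2|Z|^2/\Sc$. Hence
\begin{equation}\label{eq:u0}
\Delta_fu\ge2\lambda u+2u^2+\frac{2|Z|^2}{\Sc}-4|\Rm|\,u .
\end{equation}

Work at a point where $\nabla f\neq0$. Put $\nu:=\nabla f/|\nabla f|$ and $z:=|Z|/|\nabla f|$. By \eqref{eq:potential}, $\nabla\Sc=2|\nabla f|\,\Rc(\nu)$, so
\begin{equation}\label{eq:gradRc}
\frac{|\nabla\Rc|}{|\nabla f|}\le z+\frac{2|\Rc|\,|\Rc(\nu)|}{\Sc}.
\end{equation}
A priori the last term is as large as $2u$, which would be too much for \eqref{eq:u0}. But the contracted Bianchi identity gives
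\[
Z_{iij}\nu_j=\frac12\nabla_\nu\Sc-\frac{\Rc(\nabla\Sc,\nu)}{\Sc}
=|\nabla f|\left(\Rc(\nu,\nu)-\frac{2|\Rc(\nu)|^2}{\Sc}\right).
\]
Since $|Z_{iij}\nu_j|\le2|Z|$, it follows that
\begin{equation}\label{eq:bianchi}
\frac{|\Rc(\nu)|^2}{\Sc}\le\frac12|\Rc|+z .
\end{equation}
For any $\varepsilon>0$, \eqref{eq:gradRc} and \eqref{eq:bianchi} now give
\[
\frac{|\nabla\Rc|}{|\nabla f|}\le z+\varepsilon u+\frac{|\Rc(\nu)|^2}{\varepsilon\Sc}\le\varepsilon u+\Bigl(1+\frac1\varepsilon\Bigr)z+\frac{|\Rc|}{2\varepsilon}.
\]
Take $\varepsilon=1/(16c_0)$. Lemma \ref{lem:MW} yields $4|\Rm|\le\frac14u+C(z+|\Rc|)$. Since $C|\Rc|=C\sqrt{u\Sc}\le\frac14u+C^2\Sc$, there is a universal $c_1$ with
\[
4|\Rm|\le\tfrac12u+c_1(\Sc+z).
\]
Finally,
\[
c_1uz\le\frac{2|Z|^2}{\Sc}+\frac{c_1^2\,\Sc}{8|\nabla f|^2}\,u^2 .
\]
Put $\delta:=\min\{\frac1{100},4c_1^{-2}\}$. Where $\Sc\le\delta|\nabla f|^2$, we have $\nabla f\ne0$ and the last term is at most $\frac12u^2$. Substituting in \eqref{eq:u0} proves \eqref{eq:u}.

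By \eqref{eq:curv}, $\Delta_f\Sc=2\lambda\Sc-2\Sc u$. So at the same points
\[
\Delta_fw\ge2\lambda w+u^2+(2K-c_1)\Sc u .
\]
Where $w>0$ we have $u\ge w$, and \eqref{eq:w} follows.
\end{proof}

\subsection{The local estimate}

\begin{theorem}\label{thm:local}
Let $E<24\pi^2$. On a soliton, let $0<r\le\rho<\infty$ with $\lambda r^2\le1$, and let $B(p,\rho+r)$ have compact closure. Suppose that $\En(B(x,r))\le E$ for every $x\in B(p,\rho)$ at which $\delta|\nabla f|^2\le\Sc+r^{-2}$. Then at $p$,
\[
|\Rm|\le C_E\left(\frac1{r^2}+\Sc+\sqrt{\frac{\Sc\,|\nabla f|}{\rho}}\right).
\]
\end{theorem}

In the proof, which occupies this subsection, all constants depend only on $E$.

\subsubsection{\textbf{Reduction}}
If $\delta|\nabla f|^2\le\Sc+r^{-2}$ at $p$, then $Q(p)\le C(\Sc(p)+r^{-2})$, and Proposition \ref{prop:Q} gives the result. So assume the opposite inequality, and put $L:=\sqrt{Q(p)}$. As $\delta\le\frac1{100}$,
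\[
Lr\ge10,\qquad\lambda\le r^{-2}\le L^2/100,\qquad|\nabla f|(p)\ge\tfrac9{10}L .
\]
Let $\rho':=\min\{\rho,L/(2\lambda)\}$, with $\rho'=\rho$ if $\lambda=0$. Since $L/(2\lambda)\ge Lr^2/2\ge5r$, we have $\rho'\ge r\ge10/L$. By \eqref{eq:Lip},
\begin{equation}\label{eq:Qcomp}
\tfrac12L\le\sqrt Q\le\tfrac32L\qquad\text{on }B(p,\rho').
\end{equation}

\subsubsection{\textbf{Control of the Ricci curvature}}
Let $x\in B(p,\rho')$ satisfy $\Sc>\delta|\nabla f|^2$. The hypothesis gives $\En(B(x,r))\le E$. By \eqref{eq:Qcomp},
\[
r^{-2}+\lambda\le Q(x)\le(1+\delta^{-1})\Sc(x).
\]
So Proposition \ref{prop:Q} gives $|\Rm|(x)\le C\Sc(x)$, whence $u(x)\le C\Sc(x)$. Fix $K=K(E)\ge c_1/2$ so large that $w=u-K\Sc\le0$ at all such points. By \eqref{eq:w},
\[
\Delta_fw\ge w^2\qquad\text{at every point of }B(p,\rho')\text{ where }w>0 .
\]

Fix a smooth non-increasing $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$, vanishes on $[\frac34,\infty)$, and satisfies $(\psi')^2\le C\psi$. Let $\varphi:=\psi(d(p,\cdot)/\rho')$. By \eqref{eq:comparison}, \eqref{eq:Qcomp} and $L\rho'\ge10$, where $\varphi>0$ we have
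\[
-\Delta_f\varphi+\frac{2|\nabla\varphi|^2}{\varphi}\le C\left(\frac1{\rho'^2}+\frac L{\rho'}\right)\le\frac{CL}{\rho'} .
\]
Suppose that $\varphi w$ has a positive maximum. By Calabi's trick we may assume that $\varphi$ is smooth at the maximum point. There $\nabla w=-w\nabla\varphi/\varphi$, and
\[
0\ge\Delta_f(\varphi w)=\varphi\Delta_fw+w\Delta_f\varphi-\frac{2w|\nabla\varphi|^2}{\varphi}\ge\varphi w^2-\frac{CL}{\rho'}\,w .
\]
In all cases, then, $\varphi w\le CL/\rho'\le C(L/\rho+\lambda)$. This means that
\begin{equation}\label{eq:Ricci}
|\Rc|^2\le C\,\Sc\Bigl(\Sc+\lambda+\frac L\rho\Bigr)\qquad\text{on }B(p,\rho'/2).
\end{equation}

\subsubsection{\textbf{A rough bound on the full curvature}}
Rescale so that $L=1$. Then $\rho\ge\rho'\ge10$ and $\lambda\le1$. On $B(p,5)$, \eqref{eq:Qcomp} and \eqref{eq:Ricci} give
\begin{equation}\label{eq:unit}
|\nabla f|\le\tfrac32,\qquad|\Rc|^2\le C\Sc\le C .
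\end{equation}
So $|\nabla^2f|\le C$ there, and $|\nabla f|\ge\frac12$ on $B(p,t)$ for some $t=t(E)\in(0,1)$.

Choose $x$ as in \eqref{eq:pick} for the ball $B(p,t)$, and put $K_0:=|\Rm|(x)$. We claim that $d_x^2K_0\le C$. We may assume $d_x^2K_0>4$. Then $K_0>4$, and $|\Rm|\le4K_0$ on $B(x,K_0^{-1/2})$. Lemma \ref{lem:elliptic}(2), applied to the metric $K_0g$, together with \eqref{eq:unit} gives $|\nabla\Rc|(x)\le C\sqrt{K_0}$. By Lemma \ref{lem:MW},
\[
K_0\le C\bigl(1+\sqrt{K_0}\bigr).
\]
So $K_0\le C$, which proves the claim. By the choice of $x$, we get $|\Rm|\le C$ on $B(p,t/2)$.

\subsubsection{\textbf{The pointwise bound}}
We can now apply Lemma \ref{lem:elliptic} at $p$, after rescaling by factors that depend only on $E$. By \eqref{eq:unit} and part (3) of that lemma, $\Sc\le C\Sc(p)$ on $B(p,t')$ for some $t'=t'(E)\in(0,t/2)$. Lemma \ref{lem:MW}, Lemma \ref{lem:elliptic}(2) and \eqref{eq:Ricci} then give
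\[
|\Rm|(p)\le C\sup_{B(p,t')}|\Rc|\le C\sqrt{\Sc(p)\Bigl(\Sc(p)+\lambda+\frac L\rho\Bigr)} .
\]
The inequality between the outer terms is scale invariant. Since $\lambda\le r^{-2}$ and $L\le\frac{10}9|\nabla f|(p)$, Theorem \ref{thm:local} follows.\qed

\subsection{Conclusion of the proof}
For flat shrinkers there is nothing to prove, so we may assume $\Sc>0$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:far}]
Theorem \ref{thm:far} is the case $\lambda=\frac12$ of Theorem \ref{thm:local}. Its last assertion follows from $\sqrt{\Sc r^{-2}}\le\Sc+r^{-2}$.

For Theorem \ref{thm:main}, let $x\in B(p,r/2)$. Every ball of radius $r/4$ centered in $B(x,r/4)$ lies in $B(p,r)$. Apply Theorem \ref{thm:local} at $x$, with both radii equal to $r/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CT}]
Fix $A$ with $\delta(A/16-1)>2$. If $f(p)\le Ar^{-2}$, use \eqref{eq:additive}.

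Otherwise $|\nabla f|^2(p)\ge(A-1)r^{-2}$, so $\rho:=r^2|\nabla f|(p)\ge r$. Since $|\nabla\sqrt f|\le\frac12$ and $r+\rho\le1+\sqrt{f(p)}$, we have $f\ge f(p)/16$ on $B(p,r+\rho)$. On this ball, therefore,
\[
\delta|\nabla f|^2=\delta(f-\Sc)>2r^{-2}\ge\Sc+r^{-2}.
\]
So for each $x\in B(p,r/2)$, the hypothesis of Theorem \ref{thm:far} on $B(x,\rho)$ is vacuous. Moreover $|\nabla f|(x)\le\sqrt{f(p)}+\frac14\le2|\nabla f|(p)$. Hence $\Sc(x)|\nabla f|(x)/\rho\le2r^{-4}$, and Theorem \ref{thm:far} gives $|\Rm|(x)\le C_Er^{-2}$.
\end{proof}

\section{Curvature concentration on 4-d Ricci shrinkers}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $J:=\lfloor\Lambda/(24\pi^2)\rfloor$, and choose $E<24\pi^2$ with $(J+1)E>\Lambda$. For $x\in X$, define
\[
e(x):=\max\{t\le r:\En(B(x,t))\le E\}.
\]
This function is positive and $1$-Lipschitz, and $\En(B(x,e(x)))=E$ whenever $e(x)<r$.

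Put $X_1:=X$. As long as $X_j$ contains a point with $e<r$, let $x_j$ minimize $e$ on $X_j$, and define the compact set
\[
X_{j+1}:=\{x\in X_j:d(x,x_j)\ge e(x)+e(x_j)\}.
\]
The balls $B(x_j,e(x_j))$ are disjoint subsets of $B(X,r)$, each of energy $E$. So the process stops with a set $\mathcal S=\{x_j\}$ of at most $J$ points.

If $x\in X$ has $e(x)<r$, then $x\in X_j\setminus X_{j+1}$ for some $j$. Then $e(x_j)\le e(x)$, and so $d(x,x_j)<2e(x)$. It follows that $e\ge s/2$ everywhere on $X$. Now apply Theorem \ref{thm:main} to $B(x,s(x)/2)$.
\end{proof}

In particular, take a sequence of complete shrinkers with $\En(B(p_0,D+1))\le\Lambda$. On $B(p_0,D)$, their curvature is bounded in terms of $\Lambda$, $D$ and the distance to at most $\Lambda/(24\pi^2)$ marked points, whether or not the sequence collapses.

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:sharp} settles the threshold for complete smooth shrinkers, and it settles the terms of the estimate for local ones. It does not settle the following strongest form of the Cheeger-Tian conjecture, which we have neither proved nor disproved.

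\begin{question}\label{q}
Are there universal $\varepsilon,C>0$ such that, on every complete smooth 4-d Ricci shrinker and for every $r\le1$, the bound $\En(B(p,r))\le\varepsilon$ implies $|\Rm|(p)\le Cr^{-2}$?
\end{question}

By Corollary \ref{cor:CT}, a negative answer requires a sequence of complete smooth shrinkers with $\sup\Sc\to\infty$, and we know of no such sequence. By Theorem \ref{thm:sharp}(2), a positive answer would have to use the absence of orbifold points arbitrarily far from the ball.

For steady solitons the answer is no. Theorem \ref{thm:local} applies to those with $\Sc>0$, at every scale. The product of Hamilton's cigar with a flat torus of small area is complete and has arbitrarily small total energy, so the term $\Sc$ cannot be dropped there.

We expect the square root in \eqref{eq:main} to be a purely local phenomenon.

\begin{conjecture}
On a complete 4-d Ricci shrinker, if $r\le1$ and $\En(B(p,r))\le E<24\pi^2$, then $|\Rm|(p)\le C_E\bigl(r^{-2}+\Sc(p)\bigr)$.
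\end{conjecture}

Theorem \ref{thm:far} proves this unless energy concentrates at a point of $B(p,r+r^2|\nabla f|(p))$ where $\delta|\nabla f|^2\le\Sc+r^{-2}$. Near such points our argument gives no upper bound on $w$.

\appendix

\section{Examples showing sharpness}\label{app}

This appendix proves Theorem \ref{thm:sharp}.

\subsection{Del Pezzo surfaces of degree two}
Let $P$ be a binary octic with eight distinct roots, and let
\[
X=\{z_1^2+z_2^2=P(x_1,x_2)\}\subset\mathbb P(1,1,4,4).
\]
This surface has exactly two singular points $q^1,q^2$, both with local group $\mathbb Z_4$. By Odaka-Spotti-Sun \cite[Section 5]{OSS16}, $X$ carries an orbifold K\"ahler-Einstein metric that is a Gromov-Hausdorff limit of smooth K\"ahler-Einstein del Pezzo surfaces $M_i$ of degree two. The convergence is non-collapsed, and it is smooth away from $q^1,q^2$ \cite{And89,BKN89}. Normalize $\Rc=\frac12g$, so that each $M_i$ is a shrinker with $f=\Sc=2$.

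We have $\chi(M_i)=10$. The surface $X$ is a double cover of $\mathbb P(1,1,4)$, branched along the genus three curve $z_1^2=P$. So $\chi(X)=2\cdot3+4=10$ too.

For small $t$, the complement of the two $t$-balls around $q^1,q^2$ embeds almost isometrically in $M_i$ when $i$ is large. Let $U_i^1(t),U_i^2(t)$ be the two remaining domains of $M_i$. The $t$-balls in $X$ are contractible, so comparing Euler characteristics gives
\[
\chi(U_i^1(t))+\chi(U_i^2(t))=2 .
\]
By the Gauss-Bonnet-Chern formula,
\[
\En(U_i^j(t))=32\pi^2\bigl(\chi(U_i^j(t))-\tfrac14\bigr)+o(1),
\]
where the error tends to zero as $i\to\infty$ and then $t\to0$. Energy is non-negative, so both Euler characteristics are at least $1$, and hence both equal $1$. Thus exactly $24\pi^2$ of energy concentrates at each $q^j$.

Let $p_i$ be a maximum point of $|\Rm|$ on $M_i$, and put $K_i:=|\Rm|(p_i)$. Because energy concentrates, $K_i\to\infty$, and a subsequence of the $p_i$ tends to one of the $q^j$. A further subsequence of $(M_i,K_ig_i,p_i)$ converges smoothly to a complete, non-compact, non-flat Ricci-flat manifold $N$ with $\En(N)\le24\pi^2$. Being real analytic, $N$ has no flat open subset. So each ball in $N$ has energy strictly less than $24\pi^2$.

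Therefore, for each fixed $A$, we have $\En(B(p_i,AK_i^{-1/2}))<24\pi^2$ when $i$ is large. Letting $A\to\infty$ slowly gives the first assertion of (1). For the second, Bishop's inequality gives $\En(B(p_i,AK_i^{-1/2}))\le CA^4$, so it suffices to fix a small $A$.\qed

\subsection{$U(2)$-invariant shrinkers}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard invariant orthonormal coframe of the unit sphere $S^3\subset\mathbb C^2$, with $\sigma_3$ dual to the Hopf circles. Consider
\[
g=ds^2+a(s)^2\sigma_3^2+b(s)^2(\sigma_1^2+\sigma_2^2),\qquad f=f(s).
\]
The level sets of $s$ have Ricci eigenvalues $r_1,r_2,r_2$, where
\[
r_1=\frac{2a^2}{b^4},\qquad r_2=\frac4{b^2}-\frac{2a^2}{b^4}.
\]
Write a dot for $d/ds$, and put $\alpha=\dot a/a$, $\beta=\dot b/b$ and $\xi=\dot f-\alpha-2\beta$. The equation $\Rc+\nabla^2f=\frac12g$ is equivalent to
\begin{equation}\label{eq:ODE}
\dot\alpha=\xi\alpha+r_1-\tfrac12,\qquad\dot\beta=\xi\beta+r_2-\tfrac12,\qquad\dot\xi=\alpha^2+2\beta^2+\tfrac12 .
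\end{equation}
For the unit vector $e_3$ along the Hopf circles, and for the scalar curvature, we have
\begin{equation}\label{eq:ODEcurv}
\begin{aligned}
\Rc(e_3,e_3)&=r_1-\dot\alpha-\alpha(\alpha+2\beta),\\
\Sc&=r_1+2r_2-2(\dot\alpha+2\dot\beta)-(\alpha+2\beta)^2-\alpha^2-2\beta^2 .
\end{aligned}
\end{equation}

\subsubsection{\textbf{Proof of (2)}}
We take quotients of the orbifold K\"ahler shrinkers of Feldman-Ilmanen-Knopf \cite{FIK03}, whose construction we recall. Impose $a=b\dot b$, use $x=b^2$ as the coordinate, and put $y=a^2$ and $f=\kappa x+2-8\kappa$. The second equation of \eqref{eq:ODE} becomes
\[
2y'-2\kappa y+\frac{2y}x=4-\frac x2,
\]
and each of the other two is the $x$-derivative of this one. We take the solution
\[
y(x)=\frac{e^{\kappa x}}x\int_0^x\Bigl(2t-\frac{t^2}4\Bigr)e^{-\kappa t}\,dt .
\]
The trace of the soliton equation gives $\Sc=f-4\kappa^2y=f-|\nabla f|^2$, so $f$ is normalized as in \eqref{eq:shrinker}.

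Let $k$ be a large integer and $x_k:=4(k+2)$. For $\kappa=\frac14$, the integral over $[0,x_k]$ equals $x_k^2e^{-x_k/4}>0$. For $\kappa=\frac18$, it tends to $-128$ as $k\to\infty$. So we can choose $\kappa\in(\frac18,\frac14)$ with $y(x_k)=0$. Then $y'(x_k)=-k$, and $y>0$ on $(0,x_k)$ because the integrand changes sign only once. Also, $y/x$ is smooth and equals $1$ at $x=0$.

Hence the metric on $(0,x_k)\times S^3/\mathbb Z_k$ closes up with a point modeled on $\mathbb C^2/\mathbb Z_k$ at $x=0$, and with a smooth $\mathbb{CP}^1$ at $x=x_k$. This is an orbifold shrinker on $\mathbb P(1,1,k)$. The maximum principle applied to \eqref{eq:curv} gives $\Sc>0$. Along the $\mathbb{CP}^1$ we have $\nabla f=0$ and $\Sc=f=2+4\kappa k\ge k/2$.

Let $p$ lie on the equator of this $\mathbb{CP}^1$. Since $|\nabla\sqrt f|\le\frac12$, a curve from $p$ that leaves $\{x\ge x_k/2\}$ has length at least $c\sqrt k$. Inside this region, the Hopf projection to the sphere of radius $\frac12$ divides lengths by at least $\sqrt{x_k/2}$. So $p$ is at distance at least $c\sqrt k$ from the three coordinate points of $\mathbb P(1,1,k)$.

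Let $m>k$ be prime. The group of $m$-th roots of unity acts by
\[
[z_1:z_2:z_3]\mapsto[\zeta z_1:\zeta^{-1}z_2:z_3].
\]
This action preserves $g$ and $f$, and it is free away from the three coordinate points. The quotient has three isolated singular points, and its energy is $1/m$ times that of $\mathbb P(1,1,k)$. Choosing $m=m(k)$ large and letting $k\to\infty$ proves (2).\qed

\subsubsection{\textbf{Proof of (3)}}
Let $S>0$ be a constant to be fixed, and let $L$ be large compared with $S$. We solve \eqref{eq:ODE} backward from $s=2$. At $s=2$ we prescribe
\[
b^{-2}=\sqrt L,\qquad r_1=8\sqrt L-S,\qquad\xi=L,\qquad\alpha=\frac{\frac12-r_1}L,\qquad\beta=\frac{\frac12-r_2}L .
\]
The condition on $r_1$ determines $a$. At $s=2$ we then have $r_2=-4\sqrt L+S$, so $r_1+2r_2=S$, and also $\dot\alpha=\dot\beta=0$. Below, the constants in $O(\cdot)$ are independent of $S$ and $L$.

Consider an interval $[s_0,2]\subset[-2,2]$ on which the solution exists and $|\alpha|,|\beta|\le40L^{-1/2}$. On it, $\dot\xi=O(1)$, so $\xi=L+O(1)$. The functions $a$ and $b$ change only by factors $1+O(L^{-1/2})$, so $\dot r_1,\dot r_2=O(1)$. Differentiating \eqref{eq:ODE} gives
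\[
\ddot\alpha=\xi\dot\alpha+O(1),\qquad\ddot\beta=\xi\dot\beta+O(1).
\]
Integrate backward from $s=2$. Since $\xi\ge L/2$, we get $\dot\alpha,\dot\beta=O(L^{-1})$. Then \eqref{eq:ODE} gives $|\alpha|,|\beta|\le20L^{-1/2}$. By continuity, the solution exists and these estimates hold on all of $[-2,2]$.

By \eqref{eq:ODEcurv},
\[
\Sc=S+O(1),\qquad\Rc(e_3,e_3)=8\sqrt L-S+O(1),\qquad|\nabla f|=L+O(1).
\]
Fix $S$ so that $1\le\Sc\le C$, and add a constant to $f$ to obtain \eqref{eq:shrinker}. Now divide $(-2,2)\times S^3$ by a cyclic subgroup of the Hopf action. If its order is large enough, the energy of the quotient is less than $1/L$. A unit ball centered on $\{s=0\}$ has compact closure, and at its center $|\Rm|\ge c\sqrt L\ge c'|\nabla f|^{1/2}$. Letting $L\to\infty$ proves (3).\qed

\begin{thebibliography}{99}

\bibitem{And89} M. T. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989), 455--490.

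\bibitem{BKN89} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989), 313--349.

\bibitem{CRZ21} H.-D. Cao, E. Ribeiro Jr. and D. Zhou, \emph{Four-dimensional complete gradient shrinking Ricci solitons}, J. Reine Angew. Math. 778 (2021), 127--144.

\bibitem{CZ10} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--186.

\bibitem{CG91} J. Cheeger and M. Gromov, \emph{Chopping Riemannian manifolds}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52 (1991), 85--94.

\bibitem{CGT82} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

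\bibitem{CT06} J. Cheeger and G. Tian, \emph{Curvature and injectivity radius estimates for Einstein 4-manifolds}, J. Amer. Math. Soc. 19 (2006), 487--525.

\bibitem{Chen09} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{FIK03} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler-Ricci solitons}, J. Differential Geom. 65 (2003), 169--209.

\bibitem{GJ17} H. Ge and W. Jiang, \emph{$\epsilon$-regularity for shrinking Ricci solitons and Ricci flows}, Geom. Funct. Anal. 27 (2017), 1231--1256. Numbering as in arXiv:1707.05511.

\bibitem{HM11} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem{Hua20} S. Huang, \emph{$\varepsilon$-regularity and structure of four-dimensional shrinking Ricci solitons}, Int. Math. Res. Not. IMRN (2020). Numbering as in arXiv:1705.08886.

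\bibitem{JK82} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

\bibitem{LS00} J. Lott and Z. Shen, \emph{Manifolds with quadratic curvature decay and slow volume growth}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 275--290.

\bibitem{MW15} O. Munteanu and J. Wang, \emph{Geometry of shrinking Ricci solitons}, Compos. Math. 151 (2015), 2273--2300. Numbering as in arXiv:1410.3813.

\bibitem{OSS16} Y. Odaka, C. Spotti and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler-Einstein metrics}, J. Differential Geom. 102 (2016), 127--172.

\bibitem{Ozu26a} T. Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem{Ozu26b} T. Ozuch, \emph{Energy and topology of Ricci-flat 4-manifolds}, arXiv:2611.33132.

\bibitem{Suv12} I. \c{S}uvaina, \emph{ALE Ricci-flat K\"ahler metrics and deformations of quotient surface singularities}, Ann. Global Anal. Geom. 41 (2012), 109--123.

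\bibitem{WW23} J. Wang and Y. Wang, \emph{Rigidity and $\varepsilon$-regularity theorems of Ricci shrinkers}, arXiv:2308.06560.

\bibitem{WW09} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. 83 (2009), 377--405.

\end{thebibliography}

\end{document}
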